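\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\cl}{cl}

\title{A Gap Between Unique-Neighbor Codes and Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonempty set of columns of a binary matrix is \emph{even} if every row has even weight on it, and \emph{$1$-free} if no row has weight one on it. The least size of an even set is the distance of the linear code that the matrix defines. The least size of a $1$-free set is the stopping distance of the matrix. Linial and Orzech asked whether the best achievable stopping distance is asymptotically smaller than the best achievable distance. In particular, they expect the corresponding optimal rates to satisfy $R_U(\delta)<R_L(\delta)$ for some $\delta$.

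We prove that an $m\times n$ matrix of stopping distance greater than $k$ has $m\ge(\frac12+c)k\log_2(n/k)$ whenever $k$ and $n/k$ are large, where $c>0$ is an absolute constant. This beats the sphere-packing bound in its leading constant. It follows that for $\log n\ll m\le n^{c}$ the best stopping distance is smaller than the best distance by a constant factor.

At positive rates we prove a dichotomy. For every $0<\delta<\frac12$, either $R_U(\delta)<R_L(\delta)$, or binary linear codes exceed the asymptotic Gilbert--Varshamov bound at $\delta$. So if that bound is tight, the Linial--Orzech inequality holds on the entire range. Moreover, $R_U$ and $R_L$ can coincide only if the Gilbert--Varshamov bound and the sphere-packing bound both miss the optimal redundancy by a constant factor as $\delta\to0$. We do not exclude this last possibility.
\end{abstract}

\section{Introduction and the Main Problem}

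All matrices in this paper are binary. We write $\log$ for the logarithm to base $2$ and $h$ for the binary entropy function. An $m\times n$ matrix $A$ defines the linear code $\{x\in\F_2^n\mid Ax=0\}$, whose rate is at least $1-\frac mn$. The \emph{weight} of a row on a set $S$ of columns is the number of its $1$-entries in $S$. A nonempty set $S$ is \emph{even} if all these weights are even, and \emph{$1$-free} if none of them equals $1$. We use the notation of Linial and Orzech \cite{LO}.

\begin{definition}
\leavevmode
\begin{itemize}
\item $\e(A)$ is the least size of an even set of columns of $A$, and $u(A)$ is the least size of a $1$-free set. The value is $\infty$ if there is no such set.
\item $\e(m,n)$ and $u(m,n)$ are the maxima of $\e(A)$ and $u(A)$ over $m\times n$ matrices.
\item $R_L(\delta)$ is the upper limit, as $n\to\infty$, of the largest value of $1-\frac mn$ for which $\e(m,n)\ge\lfloor\delta n\rfloor$. The same definition with $u$ in place of $\e$ gives $R_U(\delta)$, the optimal rate of \emph{unique-neighbor codes}.
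\end{itemize}
\end{definition}

\begin{remark}
In \cite{LO} matrices have full row rank. Our arguments about $u$ make no assumption on the rank, and dependent rows have no effect on $\e$. So our results hold under either convention.
\end{remark}

Every even set is $1$-free, so $u\le\e$ and $R_U\le R_L$. Linial and Orzech showed that $u(m,n)=\e(m,n)$ when $n-m\le3$, and that $u(4,8)<\e(4,8)$. Their paper is driven by the following question, to which they expect a positive answer.

\begin{problem}\label{prob:main}
Is $u$ asymptotically smaller than $\e$? In particular, does $R_U(\delta)<R_L(\delta)$ hold for some $0<\delta<\frac12$?
\end{problem}

They also propose a stronger statement about $\delta$ near $\frac12$, which we do not address here.

One difficulty with Problem~\ref{prob:main} is that $R_L(\delta)$ is unknown at every $0<\delta<\frac12$. The Gilbert--Varshamov bound and the sphere-packing bound (see \cite{MS}) give
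\[
1-h(\delta)\le R_L(\delta)\le 1-h(\delta/2).
\]
A well-known conjecture asserts that the lower bound is tight. The known improvements to it, such as \cite{JV}, do not change the rate. To compare the two kinds of codes at high rates we put
\[
\alpha_L=\liminf_{\delta\to0}\frac{1-R_L(\delta)}{h(\delta)},\qquad
\alpha_U=\liminf_{\delta\to0}\frac{1-R_U(\delta)}{h(\delta)}.
\]
Thus $\frac12\le\alpha_L\le1$ and $\alpha_L\le\alpha_U$. As far as we know, neither the linear programming bounds \cite{MRRW} nor their recent improvements (see \cite{AG,Barg}) raise the constant $\frac12$.

\subsection{The same matrices in other settings}

In coding theory $u(A)$ is the \emph{stopping distance}. It determines how many worst-case erasures the iterative decoder can correct \cite{Di,SV}.

In the theory of multiple-access channels, the rows of a matrix with $u(A)>k$ form an \emph{$(n,k)$-selective family}. The least size of such a family has order $k\log(n/k)$ when $n/k$ is large \cite{KG,CMS}. The leading constant is unknown. The inequality $u\le\e$ and sphere packing show that it is at least $\frac12$.

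In extremal set theory, a matrix with no $1$-free set of exactly $k$ columns is a \emph{$k$-locally thin} family. For each fixed even $k\ge4$, Alon, Fachini and K\"orner \cite{AFK}, following \cite{AKM}, showed that the growth exponent of such families is below the sphere-packing value $2/k$. The case $k=4$ was sharpened in \cite{FKM}. These results already separate $u$ from $\e$ at bounded distances. We know of no earlier bound whose gain over sphere packing stays bounded away from zero as $k$ grows.

Recently Zhang \cite{Zhang} determined the order of magnitude of this exponent for odd $k$ as well. His method is the closest precedent for Section~\ref{sec:light}, where we describe the relation.

\section{The New Results}

Below, $c>0$ and $K$ stand for absolute constants.

\begin{enumerate}
\item Theorem~\ref{thm:light} shows that a matrix with $u(A)>k$ and $O(k\log\frac nk)$ rows is partly sparse. On some constant fraction of its columns, $\Omega(k\log\frac nk)$ of its rows have weight $O(n/k)$.

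\item Theorem~\ref{thm:packing} shows that $u(A)>k$ implies $m\ge(\frac12+c)k\log\frac nk$ whenever $K\le k\le n/K$. In particular $\alpha_U\ge\frac12+c$.

\item Theorem~\ref{thm:gap} answers the first question of Problem~\ref{prob:main} when $m$ is at most a small power of $n$:
\[
u(m,n)\le(1-c)\,\e(m,n)\qquad\text{whenever}\quad K\log n\le m\le n^{c}.
\]
The gap cannot exceed a constant factor.

\item Theorem~\ref{thm:fixed} shows that for every $0<\delta<\frac12$ there is $c(\delta)>0$ with
\[
R_L(\delta)\ge\min\{R_U(\delta),\,1-h(\delta)\}+c(\delta).
\]
Hence $R_U(\delta)<R_L(\delta)$ at every $\delta$ where the Gilbert--Varshamov bound is tight.

\item Theorem~\ref{thm:small} shows that $\alpha_L\le(1-c)\max\{1,\alpha_U\}$. Together with item 2, this gives $\alpha_L<\alpha_U$ unless $\frac12+c\le\alpha_L\le1-c$.
\end{enumerate}

All five theorems are unconditional. They fall short of an unconditional proof that $R_U\ne R_L$, and Corollary~\ref{cor:final} describes the case that remains. Our constants $c$ are very small, and we have not tried to optimize them.

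\section{Many Rows Must Be Light}\label{sec:light}

We identify the rows with $[m]$ and the columns with $[n]$. Let $w_i(D)$ be the weight of row $i$ on a set $D$ of columns. Let $N(x)$ be the set of rows in which column $x$ has a $1$, and let $N(S)=\bigcup_{x\in S}N(x)$. We say that $S$ \emph{hits} the rows of $N(S)$ and \emph{misses} the others.

\begin{theorem}\label{thm:light}
Let $t$ be a positive integer with $Q:=n/t\ge160^4$. Let $A$ be an $m\times n$ matrix with $m\le tQ^{1/4}$ and $u(A)>5t$. Then there is a set $D$ of at least $n/120$ columns such that
\[
\sum_{i=1}^m\exp\left(-\frac{t\,w_i(D)}{2|D|}\right)\ge\frac{t}{60}\log Q .
\]
\end{theorem}

The idea is that if $A$ has no small $1$-free set, then $N(S)$ nearly identifies some members of $S$. We delete them and repeat. Only the rows that cease to be hit provide new information, so many rows must cease to be hit.

Zhang \cite{Zhang} also deletes columns from a hidden set while observing its union, repairs nearly disjoint covers, and replays the process from a short record. He too selects a subset of the columns by maximizing a potential. His record spends $O(m)$ bits on the rows, which bounds $m$ from below up to a constant factor. We need a record that pays only for the rows that are missed, and we obtain it by marking deleted columns at random.

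For a set $T$ of rows let $\cl(T)=\{x\mid N(x)\subseteq T\}$. A column $x\in\cl(T)$ is \emph{forced by $T$} if some row is hit by $x$ and by no other column of $\cl(T)$.

\begin{lemma}\label{lem:repair}
Suppose that $u(A)>5t$. Let $S$ and $S'$ be nonempty sets of at most $2t$ columns each, with $N(S)=N(S')=T$. Then every column forced by $T$ belongs to $S$. If no column is forced by $T$, then $S\setminus S'$ misses more than $t$ rows of $T$.
\end{lemma}

\begin{proof}
The first claim holds because $S\subseteq\cl(T)$ and $S$ hits every row of $T$.

Suppose that no column is forced. Then every row of $T$ has weight at least $2$ on $\cl(T)$. Consider a row of weight $1$ on $S\cup S'$. It belongs to $T$, so both $S$ and $S'$ hit it. Its single $1$ therefore lies in $S\cap S'$, and $S\setminus S'$ misses it.

If there are at most $t$ such rows, add to $S\cup S'$, for each of them, a second column of $\cl(T)$ that hits it. The resulting set has at most $5t$ columns. Rows in $T$ have weight at least $2$ on it, and all other rows have weight $0$. This contradicts $u(A)>5t$.
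\end{proof}

\begin{proposition}\label{prop:miss}
Under the assumptions of Theorem~\ref{thm:light}, at least $4^{-t}\binom nt$ of the $t$-sets of columns miss more than $z:=\frac t{60}\log Q$ rows.
\end{proposition}

\begin{proof}
Since $m<n$, any $m+1$ columns are linearly dependent. So $u(A)\le m+1$, and $m\ge5t$.

\emph{The deletion process.} Start from a set $S$ of $2t$ columns and delete columns in rounds. Let $T$ be the set of rows hit by the current set at the start of a round.
\begin{enumerate}
\item[(a)] If some column is forced by $T$, delete the least such column.
\item[(b)] Otherwise, let $S'(T)$ be the lexicographically first nonempty set of at most $2t$ columns with $N(S'(T))=T$. Delete the columns of the current set that lie in $S'(T)$, in increasing order.
\end{enumerate}
Stop as soon as $t$ columns have been deleted, even in the middle of a round.

By Lemma~\ref{lem:repair}, every round deletes a column of the current set. A round of type (b), if carried to its end, reduces the number of rows hit by more than $t$. So there are at most $m/t$ rounds of type (b).

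Let $B$ be the set of $t$ surviving columns, and let $I$ be the set of rows that $B$ misses. Call $S$ \emph{cheap} if $|I|\le z$. We bound the number of cheap sets by giving each of them a short record.

\emph{The record.} Let $S$ be cheap. Mark every deleted column independently with probability $\frac18$, and let $Y$ be the set of marked columns. For $i\in I$, list the deleted columns that hit row $i$, in order of deletion. Let $g_i$ be the number of columns in this list after the last marked one, or the length of the list if none is marked. Then $\E|Y|=t/8$ and $\E g_i\le\sum_{j\ge1}(7/8)^j=7$. By Markov's inequality we can fix $Y$ with
\[
|Y|\le t/4\qquad\text{and}\qquad\sum_{i\in I}g_i\le14z .
\]
Let $Z$ be the set of pairs $(a,b)$ such that the $a$-th round of type (b) deletes the $b$-th element of its set $S'(T)$. Then $|Z|\le t$, and $Z$ lies in a fixed set of $\lfloor m/t\rfloor\cdot2t\le2m$ pairs. The record of $S$ consists of $B$, $Y$, $(g_i)_{i\in I}$ and $Z$.

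\emph{The record determines $S$.} The set $B$ determines $I$. Suppose that we know the columns deleted before some round, and their order. Then we can compute the set $T$ of that round, as follows. Rows outside $I$ are hit by $B$. A row $i\in I$ is certainly hit if some undeleted column of $Y$ hits it. Otherwise all the marked columns in its list have already been deleted. In that case row $i$ is still hit exactly when fewer than $g_i$ columns of the list have been deleted since the last marked one (or since the start, if none is marked).

The set $T$ determines the type of the round. In type (a) it determines the deleted column. In type (b) it determines $S'(T)$, and then $Z$ specifies the deleted columns. By induction we recover all $t$ deleted columns, and hence $S$.

\emph{Counting.} We use the bound $\sum_{j\le a}\binom Mj\le(eM/a)^a$, valid for real $0<a\le M$. There are $\binom nt$ choices for $B$ and at most $(4eQ)^{t/4}$ choices for $Y$. Given $B$, there are at most $2^{15z}=Q^{t/4}$ choices for $(g_i)$. There are at most $(2em/t)^t\le(2eQ^{1/4})^t$ choices for $Z$. So the number of cheap sets is at most
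\[
\binom nt\left(10\,Q^{3/4}\right)^t\le\binom nt\left(\frac Q{16}\right)^t .
\]
On the other hand,
\[
\binom n{2t}=\binom nt\binom{n-t}t\Big/\binom{2t}t\ge\binom nt\left(\frac Q8\right)^t .
\]
Hence at least half of all $2t$-sets are not cheap, and each of these contains a $t$-set that misses more than $z$ rows. A random $t$-subset of a random $2t$-set is a uniformly random $t$-set. It therefore misses more than $z$ rows with probability at least $1/\bigl(2\binom{2t}t\bigr)\ge4^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
For a set $D$ of columns, let $\cF(D)$ be the family of $t$-subsets of $D$ that miss more than $z$ rows. Choose a nonempty $D$ that maximizes $|\cF(D)|/|D|^{t/2}$. Comparing $D$ with $[n]$ and using Proposition~\ref{prop:miss}, we get
\[
\frac{(e|D|/t)^t}{|D|^{t/2}}\ge\frac{|\cF(D)|}{|D|^{t/2}}\ge\frac{(n/(4t))^t}{n^{t/2}} .
\]
Therefore $|D|\ge n/(16e^2)\ge n/120$.

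Let $D_i$ be the set of columns of $D$ that have a $0$ in row $i$. Every member of $\cF(D)$ belongs to $\cF(D_i)$ for more than $z$ values of $i$. By the choice of $D$,
\[
z\le\sum_{i=1}^m\frac{|\cF(D_i)|}{|\cF(D)|}
\le\sum_{i=1}^m\left(1-\frac{w_i(D)}{|D|}\right)^{t/2}
\le\sum_{i=1}^m\exp\left(-\frac{t\,w_i(D)}{2|D|}\right).\qedhere
\]
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{cor:light}
Let $k\ge30$, and let $L=\log(n/k)$ exceed a suitable absolute constant. If $u(A)>k$ and $m\le3kL$, then there is a set $D$ of at least $n/120$ columns such that
\[
\sum_{i=1}^m y_i\ge\frac{kL}{360},\qquad\text{where}\quad y_i=\exp\left(-\frac{k\,w_i(D)}{12|D|}\right).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:light} with $t=\lfloor k/5\rfloor\ge k/6$. Here $Q\ge2^L$, so $m\le18tL\le tQ^{1/4}$ when $L$ is large.
\end{proof}

\section{Past the Sphere-Packing Bound}

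The parity of a light row on a sparse random set is biased, so it carries less than one bit. Gallager \cite{Gallager} used this observation to show that codes with checks of bounded weight cannot achieve capacity. We apply it to the rows found in Section~\ref{sec:light}.

\begin{theorem}\label{thm:packing}
There are absolute constants $c_1>0$ and $K_1$ with the following property. If $K_1\le k\le n/K_1$ and $A$ is an $m\times n$ matrix with $u(A)>k$, then
\[
m\ge\left(\frac12+c_1\right)k\log\frac nk .
\]
Consequently $\alpha_U\ge\frac12+c_1$.
\end{theorem}

\begin{proof}
Let $L=\log(n/k)$. We may assume that $m\le kL$. Take $D$ and the $y_i$ from Corollary~\ref{cor:light}, so that the average of the $y_i$ is at least $\frac1{360}$. Put $s=\lfloor k/2\rfloor$ and $p=s/|D|$. Then $p\le\frac14$ when $K_1$ is large.

Let $X$ contain each column of $D$ independently with probability $p$, and let $\sigma(X)\in\F_2^m$ be the sum of the columns in $X$. We estimate the Shannon entropy $H(\sigma(X))$ from both sides.

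The $i$-th bit of $\sigma(X)$ equals $1$ with probability $(1-\beta_i)/2$, where
\[
\beta_i=(1-2p)^{w_i(D)}\ge e^{-4p\,w_i(D)}\ge y_i^{24}.
\]
Since $h(\frac{1-\beta}2)\le1-\frac{\beta^2}2$, subadditivity of entropy and Jensen's inequality give
\begin{equation}\label{eq:upper}
H(\sigma(X))\le m-\frac12\sum_{i=1}^m y_i^{48}\le(1-\theta)m,\qquad\text{where}\quad\theta=\frac12\cdot360^{-48}.
\end{equation}

Next, distinct sets of at most $s$ columns have distinct sums, because $\e(A)\ge u(A)>2s$. Let $X'$ be what remains of $X$ after its $s$ smallest elements are removed, with $X'=\emptyset$ if $|X|\le s$. Then $\sigma(X)$ and $X'$ together determine $X$. Also $\E|X'|\le\sqrt s$, since $|X|$ has mean $s$ and variance at most $s$. By subadditivity and the concavity of $h$,
\[
H(X')\le|D|\,h\!\left(\frac{\sqrt s}{|D|}\right)\le\sqrt s\,\log(en)=\sqrt s\,\bigl(L+\log(ek)\bigr).
\]
Moreover $H(X)\ge s\log(|D|/s)\ge s(L-6)$. Therefore
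\[
H(\sigma(X))\ge H(X)-H(X')\ge\left(\frac12-o(1)\right)kL,
\]
where $o(1)$ tends to $0$ as $K_1\to\infty$. Together with \eqref{eq:upper}, this proves the bound with $c_1=\theta/4$.

For the last claim, fix $\delta<1/K_1$, take $k=\lfloor\delta n\rfloor-1$, and let $n\to\infty$. We get $1-R_U(\delta)\ge(\frac12+c_1)\delta\log\frac1\delta$. Finally, $h(\delta)\sim\delta\log\frac1\delta$ as $\delta\to0$.
\end{proof}

At small distances, linear codes do attain the constant $\frac12$. This yields the separation.

\begin{theorem}\label{thm:gap}
There are absolute constants $c_2>0$ and $K_2$ such that
\[
u(m,n)\le(1-c_2)\,\e(m,n)\qquad\text{whenever $n\ge2$ and }\ K_2\log n\le m\le n^{c_2}.
\]
\end{theorem}

\begin{proof}
Let $c_2=c_1/2$. Below, $o(1)$ tends to $0$ as $K_2\to\infty$. Note that $n\ge m\ge K_2$.

A shortened binary BCH code of length $n$ with at most $a\lceil\log(n+1)\rceil$ parity checks has distance at least $2a+1$ \cite[Chapter 9]{MS}. Taking $a=\lfloor m/\lceil\log(n+1)\rceil\rfloor$ gives
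\[
\e(m,n)\ge(2-o(1))\frac m{\log n}.
\]
Let $k=u(m,n)-1$, so that $k\le m\le n^{c_2}$. If $k<K_1$, the claim holds once $K_2$ is large. Otherwise Theorem~\ref{thm:packing} applies, and
\[
k\le\frac{2m}{(1+2c_1)(1-c_2)\log n}\le\frac{2m}{(1+c_1)\log n}.
\]
So $u(m,n)/\e(m,n)\le(1+o(1))/(1+c_1)\le1-c_2$.
\end{proof}

\begin{remark}
In this range $\e(m,n)=O(m/\log n)$ by sphere packing, and $u(m,n)=\Omega(m/\log n)$ by \cite{KG}. So Theorem~\ref{thm:gap} gives the correct order of the gap.
\end{remark}

\section{Between $R_U$ and $R_L$ at a Fixed Distance}

At positive rates no optimal linear code is available for comparison. Instead, we convert a given unique-neighbor code into a better linear code.

\begin{theorem}\label{thm:fixed}
For every $0<\delta<\frac12$ there is $c(\delta)>0$ such that
\[
R_L(\delta)\ge\min\{R_U(\delta),\,1-h(\delta)\}+c(\delta).
\]
In particular, either $R_L(\delta)\ge R_U(\delta)+c(\delta)$ or $R_L(\delta)\ge1-h(\delta)+c(\delta)$.
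\end{theorem}

The conversion rests on a standard refinement of Varshamov's argument, in which one counts syndromes rather than vectors; see \cite{BGS}.

\begin{lemma}\label{lem:hash}
Suppose that $\e(A)>k$, and that the sets of at most $k$ columns of $A$ have at most $M$ distinct sums over $\F_2$. Then there is a matrix $A'$ with $\lceil\log M\rceil$ rows, as many columns as $A$, and $\e(A')>k$.
\end{lemma}

\begin{proof}
The nonempty sets of at most $k$ columns have nonzero sums, and at most $M-1$ of these are distinct. A uniformly random matrix $P$ with $\lceil\log M\rceil$ rows maps a given nonzero vector to $0$ with probability at most $1/M$. So some $P$ maps none of these sums to $0$, and we take $A'=PA$.
\end{proof}

Here we cannot afford to discard columns, since that would change $\delta$. So we replace Theorem~\ref{thm:light} by a simpler lemma. Its proof uses the sample-and-repair argument that Linial and Orzech \cite{LO} gave for rows of weight at least $9$.

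\begin{lemma}\label{lem:bounded}
Let $w=\lceil\frac8\delta\ln\frac8\delta\rceil$ and $n\ge8/\delta$. Let $A$ be an $m\times n$ matrix with $m\le n$ and $u(A)\ge\lfloor\delta n\rfloor$. Then row operations turn $A$ into a matrix in which at least $\delta n/4$ rows have weight at most $w$.
\end{lemma}

\begin{proof}
Start with $V=[n]$. As long as some row has weight $1$ on $V$, say at column $x$, add this row to every other row that has a $1$ in column $x$, and remove $x$ from $V$. Throughout, each column outside $V$ has a single $1$, which lies in a row of weight $1$, and the columns in $V$ are unchanged. At the end no row has weight $1$ on $V$. Let $\ell$ be the number of rows that now have weight at most $w$. If $V$ is empty, then $\ell\ge n$ and we are done.

Otherwise let $B$ contain each column of $V$ independently with probability $\delta/4$. A row $i$ of weight more than $w$ has all its $1$-entries in $V$, so
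\[
\Pr[w_i(B)\le1]\le2\,\E\,2^{-w_i(B)}\le2(1-\delta/8)^w\le\delta/4 .
\]
Add one fixed column of $V$ to $B$. Then, as long as some row has weight $1$ on the current set, add a second column of $V$ that hits this row. Each row is treated at most once, and only if $w_i(B)\le1$. The final set lies in $V$, so it is $1$-free in the original matrix. Taking expectations,
\[
\delta n-1\le u(A)\le1+\frac{\delta n}4+\ell+\frac{\delta m}4 .
\]
Hence $\ell\ge\delta n/2-2\ge\delta n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
With $w$ as above, put
\[
\gamma=\frac{(1-2\delta)^w}4,\qquad c=c(\delta)=\frac{\delta\gamma^4}{2w^2}.
\]
Let $n$ be large and $k=\lfloor\delta n\rfloor-1$. Take any $m\times n$ matrix with $m\le n$ and $u>k$. Lemma~\ref{lem:bounded} turns it into a matrix $A$ with $\e(A)>k$ that has a set $J$ of at least $\delta n/4$ rows of weight at most $w$. We count the sums of at most $k$ columns of $A$.

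Let $U$ be the set of columns that hit more than $w/\gamma^2$ rows of $J$. Then $|U|\le\gamma^2|J|$. For a set $S$ of columns, let $f(S)$ be the number of rows of $J$ that have odd weight on $S\setminus U$. Call $S$ \emph{exceptional} if $f(S)>(\frac12-\gamma)|J|$.

By Hoeffding's inequality, at most $2^{m-2\gamma^2|J|}$ vectors in $\F_2^m$ have at most $(\frac12-\gamma)|J|$ ones in $J$. The sum of a non-exceptional set is such a vector plus the sum of a subset of $U$. So the non-exceptional sets have at most
\[
2^{m-\gamma^2|J|}\le2^{m-cn}
\]
distinct sums.

Now let $j\le k$, and let $S$ contain each column independently with probability $j/n\le\delta$. A row of $J$ has odd weight on $S\setminus U$ with probability at most $\frac12(1-(1-2\delta)^w)=\frac12-2\gamma$. Adding or removing a column $x\notin U$ changes $f$ by at most $d_x=|N(x)\cap J|$, and
\[
\sum_{x\notin U}d_x^2\le\frac w{\gamma^2}\cdot w|J| .
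\]
McDiarmid's inequality \cite{McD} states that $\Pr[f\ge\E f+a]\le\exp(-2a^2/\sum d_x^2)$. With $a=\gamma|J|$, it shows that $S$ is exceptional with probability at most $\exp(-2\gamma^4|J|/w^2)\le2^{-cn}$. Each $j$-set has probability $2^{-h(j/n)n}\ge2^{-h(\delta)n}$. So at most $2^{(h(\delta)-c)n}$ of the $j$-sets are exceptional.

Altogether there are at most $2^{m-cn}+n2^{(h(\delta)-c)n}$ sums. By Lemma~\ref{lem:hash} there is a matrix with $n$ columns, with $\e\ge\lfloor\delta n\rfloor$, and with at most
\[
\max\{m,h(\delta)n\}-cn+O(\log n)
\]
rows. Now let $n\to\infty$ along a sequence of matrices for which $m/n\to1-R_U(\delta)$.
\end{proof}

\section{Between $R_U$ and $R_L$ When $\delta$ Is Small}

The gain $c(\delta)$ in Theorem~\ref{thm:fixed} is negligible compared with $h(\delta)$ as $\delta\to0$. With Theorem~\ref{thm:light} we can gain a constant fraction of the redundancy.

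\begin{theorem}\label{thm:small}
There is an absolute constant $c_3>0$ such that $\alpha_L\le(1-c_3)\max\{1,\alpha_U\}$.
\end{theorem}

In this regime, bounded differences would only show that a $2^{-\Omega(k)}$ fraction of the sets are exceptional, whereas we need $(k/n)^{\Omega(k)}$. We obtain the stronger bound by first passing to a submatrix in which almost every column meets any given set of rows in its fair proportion.

\begin{proposition}\label{prop:compress}
For all $0<\zeta\le1$ and $\Lambda\ge1$ there are $c>0$ and $K$ with the following property. Let $K\le k\le n/K$, $L=\log(n/k)$ and $1\le\alpha\le3$. Let $A$ be an $m\times n$ matrix with $m\le\alpha kL$ and $\e(A)>k$. Suppose that $I$ is a set of at least $\zeta kL$ rows, and that every column hits at most $\Lambda|I|/k$ of them. Then for some $n'$ with $\sqrt{nk}\le n'\le n$ there is a matrix $A'$ with $n'$ columns, at most $(1-c)\alpha k\log(n'/k)$ rows, and $\e(A')>k$.
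\end{proposition}

\begin{proof}
Put
\[
\gamma=\frac{e^{-4\Lambda}}4,\qquad\eta=\frac\gamma{4\Lambda},\qquad r=\left\lceil\frac{\ln(4\Lambda)}\eta\right\rceil,\qquad\kappa=2\gamma^2\eta^r\zeta,\qquad\tau=\frac\kappa{6r}.
\]
Say that a set $D$ of columns and a set $J$ of rows form a \emph{pair of level $j$} if
\[
|D|\ge2^{-j\tau L}n,\qquad|J|\ge\eta^j|I|,\qquad
|N(x)\cap J|\le\Lambda(1-\eta)^j\frac{|J|}k\quad\text{for all }x\in D.
\]
The pair $([n],I)$ has level $0$. Choose a pair $(D,J)$ of the largest possible level $j\le r$. Put $n'=|D|$ and $L'=\log(n'/k)$. Then $(1-\kappa/6)L\le L'\le L$, and in particular $n'\ge\sqrt{nk}$.

Call a set of at most $k$ columns of $D$ \emph{exceptional} if its sum has more than $(\frac12-\gamma)|J|$ ones in $J$. We claim that
\begin{equation}\label{eq:exceptional}
\text{the number of exceptional sets is at most }\ 2^{k(L'+3-\tau\eta L)}.
\end{equation}
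If $j=r$, then $k$ columns of $D$ hit at most $|J|/4$ rows of $J$, and no set is exceptional. So suppose that $j<r$. Put $\beta=\Lambda(1-\eta)^j/k$, so that every column of $D$ hits at most $\beta|J|$ rows of $J$. For large $K$ we have $\beta\le\frac14$.

For $W\subseteq J$, say that a column $x\in D$ \emph{avoids} $W$ if
\[
|N(x)\cap W|<\beta\,(|W|-\eta|J|).
\]
This implies that $|W|>\eta|J|$ and $|N(x)\cap W|\le(1-\eta)\beta|W|$. Hence fewer than $2^{-\tau L}n'$ columns avoid $W$. Otherwise these columns and $W$ would form a pair of level $j+1$.

Consider a sequence $x_1,\dots,x_q$ of columns of $D$, where $q\le k$. Let $W_a$ be the set of rows of $J$ in which the sum of the first $a$ columns has a $1$, and let $b_a=\frac12-|W_a|/|J|$. Thus $b_0=\frac12$. Call step $a$ \emph{bad} if $x_a$ avoids $W_{a-1}$. We have
\[
|W_a|\le|W_{a-1}|+\beta|J|-2|N(x_a)\cap W_{a-1}| .
\]
If step $a$ is not bad, this gives
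\[
b_a\ge(1-2\beta)b_{a-1}-2\beta\eta .
\]
If step $a$ is bad, then since $b_{a-1}\ge-\frac12$ it still gives
\[
b_a\ge b_{a-1}-\beta\ge(1-2\beta)b_{a-1}-2\beta .
\]
So if at most $\eta k$ steps are bad, then
\[
b_q\ge\frac12(1-2\beta)^k-4\beta\eta k\ge\frac12e^{-4\Lambda}-4\Lambda\eta=\gamma .
\]
It follows that every ordering of an exceptional set has more than $\eta k$ bad steps.

There are at most $2^k$ choices for the positions of the bad steps. At each such position, given the earlier columns, there are fewer than $2^{-\tau L}n'$ choices. So the number of exceptional sets is at most
\[
2^{k-\tau\eta kL}\sum_{q\le k}\frac{(n')^q}{q!}\le2^{k-\tau\eta kL}\left(\frac{en'}k\right)^k,
\]
which proves \eqref{eq:exceptional}. For large $K$, the exponent in \eqref{eq:exceptional} is at most $(1-\tau\eta/2)kL'$.

By Hoeffding's inequality, the non-exceptional sets have at most $2^{m-2\gamma^2|J|}$ distinct sums. Here
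\[
m-2\gamma^2|J|\le(\alpha-\kappa)kL\le\left(1-\frac\kappa3\right)\alpha kL\le\left(1-\frac\kappa6\right)\alpha kL' .
\]
Since $\tau\eta/2\le\kappa/6$, the sets of at most $k$ columns of $D$ have at most $2\cdot2^{(1-\tau\eta/2)\alpha kL'}$ sums in all. Lemma~\ref{lem:hash}, applied to the columns in $D$, proves the proposition with $c=\tau\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $c_3\le\frac12$ be the constant of Proposition~\ref{prop:compress} for $\zeta=\frac1{720}$ and $\Lambda=200$. Since $\alpha_L\le1$, we may assume that $\alpha_U\le2$. Fix $\alpha$ with $\max\{1,\alpha_U\}<\alpha\le3$.

By the definition of $\alpha_U$, there are arbitrarily small $\delta$ with the following property. For infinitely many $n$ there is an $m\times n$ matrix $A$ with
\[
u(A)>k:=\lfloor\delta n\rfloor-1\qquad\text{and}\qquad m\le\alpha k(L-8),\quad\text{where }L=\log(n/k).
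\]
Take $D$ and the $y_i$ from Corollary~\ref{cor:light}, and let $I=\{i\mid y_i\ge\frac1{2160}\}$. The rows outside $I$ contribute at most $3kL/2160=kL/720$ to $\sum y_i$. Since every $y_i\le1$, we get $|I|\ge kL/720$.

Each row in $I$ has weight at most $12\ln(2160)|D|/k\le100|D|/k$ on $D$. So at least half of the columns of $D$ hit at most $200|I|/k$ rows of $I$. Keep only these columns. Their number $n_1$ is at least $n/240$, so $L-8\le\log(n_1/k)\le L$. Proposition~\ref{prop:compress} therefore applies to the resulting matrix. It gives a matrix with $n'$ columns, where $\sqrt{nk/240}\le n'\le n$, with at most $(1-c_3)\alpha k\log(n'/k)$ rows, and with $\e>k$.

Let $n\to\infty$ along a subsequence on which $k/n'$ converges. The limit $\delta'$ lies in $[\delta,\sqrt{240\delta}]$. For every $\delta''<\delta'$ that is close enough to $\delta'$,
\[
1-R_L(\delta'')\le(1-c_3)\,\alpha\,\delta'\log\frac1{\delta'}\le(1-c_3)\,\alpha\,h(\delta'').
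\]
As $\delta$ can be arbitrarily small, $\alpha_L\le(1-c_3)\alpha$. Finally, let $\alpha$ decrease to $\max\{1,\alpha_U\}$.
\end{proof}

We can now say what a negative answer to the second question of Problem~\ref{prob:main} would require.

\begin{corollary}\label{cor:final}
We have $R_U(\delta)<R_L(\delta)$ for some $0<\delta<\frac12$, unless both of the following hold:
\begin{enumerate}
\item $R_L(\delta)>1-h(\delta)$ for every $0<\delta<\frac12$;
\item $\frac12+c_1\le\alpha_L\le1-c_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $R_U=R_L$ on $(0,\frac12)$. Then $R_U(\delta)\ge1-h(\delta)$, and Theorem~\ref{thm:fixed} gives item 1. Also $\alpha_U=\alpha_L\le1$, and Theorems~\ref{thm:packing} and~\ref{thm:small} give item 2.
\end{proof}

\section{Open Problems}

\begin{problem}
Prove that $R_U\ne R_L$ with no assumption. By Theorem~\ref{thm:small} it suffices to show that $\alpha_U\ge1$. So one only needs to match the Gilbert--Varshamov constant, rather than pass it.
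\end{problem}

\begin{problem}
Determine $\alpha_U$. A random row of density $1/k$ has weight $1$ on a given $k$-set with probability close to $1/e$. This suggests the value $1/\log\frac e{e-1}\approx1.51$.
\end{problem}

\begin{problem}
Our proof gives $c_1\approx10^{-124}$. Can the constant in Theorem~\ref{thm:packing} be made substantial? This would also widen the range of $m$ in Theorem~\ref{thm:gap}.
\end{problem}

\begin{problem}
Can $R_L(\delta)$ be attained, for some $0<\delta<\frac12$, by parity check matrices in which $\Omega(n)$ rows have bounded weight? By Lemma~\ref{lem:bounded}, a negative answer would give $R_U(\delta)<R_L(\delta)$ on the entire range.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFK} N. Alon, E. Fachini and J. K\"orner. Locally thin set families. \emph{Combin. Probab. Comput.} 9 (2000), 481--488.

\bibitem{AKM} N. Alon, J. K\"orner and A. Monti. String quartets in binary. \emph{Combin. Probab. Comput.} 9 (2000), 381--390.

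\bibitem{AG} O. Alrabiah and V. Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.

\bibitem{Barg} A. Barg. Comments on the recent improvements of the MRRW bounds. arXiv:2609.01860, 2026.

\bibitem{BGS} A. Barg, S. Guritman and J. Simonis. Strengthening the Gilbert--Varshamov bound. \emph{Linear Algebra Appl.} 307 (2000), 119--129.

\bibitem{CMS} A. E. F. Clementi, A. Monti and R. Silvestri. Distributed broadcast in wireless networks with unknown topology. arXiv:cs/0107011, 2001.

\bibitem{Di} C. Di, D. Proietti, I. E. Telatar, T. J. Richardson and R. L. Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. \emph{IEEE Trans. Inform. Theory} 48 (2002), 1570--1579.

\bibitem{FKM} E. Fachini, J. K\"orner and A. Monti. A better bound for locally thin set families. \emph{J. Combin. Theory Ser. A} 95 (2001), 209--218.

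\bibitem{Gallager} R. G. Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{JV} T. Jiang and A. Vardy. Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes. \emph{IEEE Trans. Inform. Theory} 50 (2004), 1655--1664.

\bibitem{KG} J. Koml\'os and A. G. Greenberg. An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels. \emph{IEEE Trans. Inform. Theory} 31 (1985), 302--306.

\bibitem{LO} N. Linial and E. Orzech. Bounds on unique-neighbor codes. arXiv:2203.10330, 2022.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory} 23 (1977), 157--166.

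\bibitem{SV} M. Schwartz and A. Vardy. On the stopping distance and the stopping redundancy of codes. \emph{IEEE Trans. Inform. Theory} 52 (2006), 922--932.

\bibitem{Zhang} C. Zhang. Equal unions with prescribed group sizes. arXiv:2612.20513, 2026.

\end{thebibliography}

\end{document}
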